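# Runs of irregular indices and the integer group determinants of $C_p^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e_n(p)$ be the least $e$ such that every multiple of $p^e$ is an integer group determinant of $C_p^n$. Panraksa expressed $e_2(p)$ through the units of $\mathbf Z[\zeta_p]$ and proved $e_2(p)\le 7(p+1)/4$. We prove $e_2(p)<3p/2+\sqrt p+1$. The main tool is a square-root bound for runs of consecutive Bernoulli numbers divisible by $p$. We also extend the formula for $e_2(p)$ to every rank, with a relative error $O(1/p)$ that is uniform in $n$. The previous bounds in higher rank differed by a factor of about two. For an explicit class of primes we determine $e_3(p)$ exactly. No conjecture is assumed.

## 1. Introduction

Let $p\ge7$ be prime. Put $\zeta=e^{2\pi i/p}$, $R=\mathbf Z[\zeta]$ and $\varpi=1-\zeta$, and let $v$ be the $\varpi$-adic valuation, so that $v(p)=p-1$.

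For a finite group $G$ and $f=\sum f_g\,g\in\mathbf Z[G]$, put $\Theta(f)=\det(f_{gh^{-1}})$. Let $S(G)$ be the set of these integers. Define
$$e_n(p)=\min\{e\ge0:\ p^e\mathbf Z\subseteq S(C_p^n)\},\qquad \theta_n=\frac{p^n-1}{p-1}.$$

### Known results

Let $\mathcal I$ be the set of $1\le i\le(p-3)/2$ such that $p$ divides the numerator of $B_{2i}$. Let $\mathcal I^u$ be the set of $i$ in the same range such that no $u\in R^\times$ has $v(u-1)=2i$. By [P, Lemma 3.1(iv)], this is the set $\mathcal I_p^u$ of [P], and $\mathcal I^u\subseteq\mathcal I$. The two sets are equal if Vandiver's conjecture holds at $p$.

Call an integer $\rho\ge1$ *admissible* if $(2\rho+1)i>\rho(p-1)$ for every $i\in\mathcal I^u$ divisible by $\rho$. Throughout the paper,
$$r=\text{the least admissible integer},\qquad t=2r+1 .$$
For regular $p$ we have $t=3$.

Mossinghoff and Pinner [MP, Theorem 2.3] proved $e_2(p)\le 2p+2$. Panraksa [P, Theorem A] then proved
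$$e_2(p)=p+t+2,\qquad e_2(p)\le\left\lfloor \tfrac74(p+1)\right\rfloor. \tag{1}$$
The inequality comes from excluding a run of about $k/4$ consecutive irregular indices beginning at $B_k$, where $k\approx p/2$ [P, Lemma 4.9].

For $n\ge3$, the best known bounds follow from (1) and [MP, Theorems 2.1 and 2.3]:
$$p^{n-1}+2\theta_{n-1}+\theta_{n-3}+1\ \le\ e_n(p)\ \le\ 2(p^{n-1}+\dots+p^2)+e_2(p). \tag{2}$$
The last section of [P] asks for the value of $e_n(p)$, and how it depends on the irregular pairs of $p$.

### New results

**Theorem 1.** *Let $k\ge2$ be even and let $h\ge1$ satisfy $k+2h-2\le p-3$. If $p$ divides the numerators of $B_k,B_{k+2},\dots,B_{k+2h-2}$, then*
$$2h^2+3h+4\le k .$$

This replaces a linear bound on the length of a run by $\sqrt{k/2}$, and it lowers the leading constant in (1).

**Theorem 2.** *For every prime $p\ge7$,*
$$e_2(p)<\tfrac32p+\sqrt p+1 .$$
*If $p\equiv3\pmod4$, then $e_2(p)\le(3p+7)/2$.*

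The next theorem extends [P, Theorem A] to higher rank.

**Theorem 3.** *Let $p\ge7$ be prime.*

**(a)** *For every $n\ge2$,*
$$e_n(p)\ge p^{n-1}+t\,\theta_{n-1}+n. \tag{3}$$
*More precisely, let $m$ be prime to $p$ and not divisible by the norm of any prime ideal of $R$. If $N\ge1$ and $p^Nm\in S(C_p^n)$, then $N$ is at least the right side of* (3).

**(b)** *For every $n\ge3$,*
$$e_n(p)<p^{n-1}+(t+1)p^{n-2}+(\sqrt{2p}+5)\,p^{n-3}.$$
*If $p\nmid B_{p-t}$, then $\sqrt{2p}+5$ may be replaced by $4$.*

**(c)** *Suppose that $r$ does not divide $(p-1)/2$, and that it divides neither $i$ nor $i+(p-1)/2$ for any $i\in\mathcal I^u$. Then* (3) *is an equality for $n=3$:*
$$e_3(p)=p^2+t(p+1)+3 .$$

For $n=2$, the right side of (3) is exactly $e_2(p)$. For all $n\ge3$, parts (a) and (b) give
$$e_2(p)-2\ <\ \frac{e_n(p)}{p^{n-2}}\ <\ e_2(p)-1+\frac{\sqrt{2p}+5}{p}.$$
So, to this accuracy, the irregular pairs affect every rank through the single invariant $r$. In particular:

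- For all $p$, we have $e_n(p)\le(\tfrac32+O(p^{-1/2}))\,p^{n-1}$ uniformly in $n$. The upper bound in (2) exceeds $2p^{n-1}$.
- For regular $p$, we have $p^{n-1}+3p^{n-2}<e_n(p)<p^{n-1}+4p^{n-2}+4p^{n-3}$.
- For $p=103$, we have $\mathcal I^u=\{12\}$ and $r=5$ by [P]. Since $5$ divides none of $51,12,63$, part (c) gives $e_3(103)=11756$. The bounds (2) give only $10818\le e_3(103)\le21334$.

We do not claim that the constant $3/2$ is optimal. Outside the case (c), the exact value of $e_n(p)$ for $n\ge3$ remains open.

## 2. Proof of Theorem 1

As in Stepanov's method, we construct a nonzero polynomial over $\mathbf F_p$ with many roots of high multiplicity. Up to scaling, it is one of Nörlund's Bernoulli polynomials of higher order. A bound of a similar kind, for consecutive zero coefficients in powers of a polynomial, appears in [KK, Lemma 2.1].

Let $\Lambda=\mathbf Z_{(p)}$. By the von Staudt–Clausen theorem, $B_j/j!\in\Lambda$ for $0\le j\le p-2$. Since $B_2=1/6$, we have $k\ge4$. Put
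$$N=k+h-2,\qquad D=N+h+1=k+2h-1\le p-2 .$$
The Bernoulli numbers of odd index at least $3$ vanish. Hence
$$B_j\in p\Lambda\qquad(k-1\le j\le D). \tag{4}$$

Let $\mathcal M$ be the $\Lambda$-module of series in $\mathbf Q((X))$ whose coefficients of $X^{N-h},\dots,X^N$ all lie in $p\Lambda$. Since $N-h=k-2>0$, we have $1\in\mathcal M$.

**Step 1: derivatives.** Consider
$$\phi=\frac1{e^X-1}=\sum_{j\ge0}\frac{B_j}{j!}X^{j-1},\qquad
\psi=\frac1{e^X+1}=\sum_{j\ge0}(1-2^j)\frac{B_j}{j!}X^{j-1}.$$
The second expansion follows from $\psi(X)=\phi(X)-2\phi(2X)$. By (4), the coefficients of $X^{N-h},\dots,X^{N+h}$ in both series lie in $p\Lambda$. Therefore the derivatives $\phi^{(j)}$ and $\psi^{(j)}$ lie in $\mathcal M$ for $0\le j\le h$.

**Step 2: powers.** From $\phi'=-\phi-\phi^2$ and $\psi'=-\psi+\psi^2$ we get
$$\phi^{m+1}=-\phi^m-\frac{(\phi^m)'}{m},\qquad \psi^{m+1}=\psi^m+\frac{(\psi^m)'}{m}.$$
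Since $h<p$, induction shows that, for $1\le m\le h+1$, the power $\phi^m$ is a $\Lambda$-linear combination of $\phi,\phi',\dots,\phi^{(m-1)}$. The same holds for $\psi$. Thus $\phi^m,\psi^m\in\mathcal M$ for $1\le m\le h+1$.

**Step 3: partial fractions.** Let $a$ be an integer with $0\le a\le2h+2$. The rational function $z^a/(z^2-1)^{h+1}$ is a $\mathbf Z[1/2]$-linear combination of $1$ and the functions $(z\pm1)^{-m}$ with $1\le m\le h+1$. Substituting $z=e^X$ and using Step 2 gives
$$W_a:=\frac{e^{aX}}{(e^{2X}-1)^{h+1}}\in\mathcal M\qquad(0\le a\le 2h+2). \tag{5}$$

**Step 4: counting roots.** Define
$$P(T)=[X^N]\,\frac{e^{TX}}{(e^{2X}-1)^{h+1}}=[X^D]\ e^{TX}\left(\frac{X}{e^{2X}-1}\right)^{h+1}.$$
As $D\le p-2$, the second expression shows that $P\in\Lambda[T]$. Its degree is $D$, and its leading coefficient $2^{-h-1}/D!$ is a unit of $\Lambda$.

By (5),
$$P^{(j)}(a)=[X^{N-j}]\,W_a\in p\Lambda\qquad(0\le j\le h,\ \ 0\le a\le2h+2).$$
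The points $0,1,\dots,2h+2$ are distinct modulo $p$, because $2h+2<D<p$. Since $h<p$, each is a root of $P \bmod p$ of multiplicity at least $h+1$. Hence
$$(2h+3)(h+1)\le D=k+2h-1,$$
which is the stated inequality. ∎

We use the theorem in the following form. For even $k$ with $2\le k\le p-3$, let $k^+$ be the least even $j$ with $k\le j\le p-3$ and $p\nmid B_j$. If there is no such $j$, put $k^+=p-1$. Then
$$k^+<k+\sqrt{2k}-\tfrac32 . \tag{6}$$
Indeed, writing $k^+=k+2h$, inequality (6) says $2h^2+3h+\frac98<k$. This is clear if $h=0$ and follows from Theorem 1 otherwise.

## 3. Proof of Theorem 2

Suppose that $j$ is even, that $(p-1)/2\le j\le p-3$, and that $p\nmid B_j$. The only positive multiple of $j/2$ not exceeding $(p-3)/2$ is $j/2$ itself, and it does not lie in $\mathcal I^u\subseteq\mathcal I$. So $j/2$ is admissible, and the formula in (1) gives
$$e_2(p)=p+3+2r\le p+3+j. \tag{7}$$

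Let $p\equiv1\pmod4$, and take $k=(p-1)/2$. By (6),
$$k^+<\tfrac p2+\sqrt p-2<p-1 .$$
Thus (7) applies with $j=k^+$, and it gives $e_2(p)<\frac32p+\sqrt p+1$.

Let $p\equiv3\pmod 4$, and take $j=(p+1)/2\le p-3$. It is classical that $p\nmid B_j$; we recall the argument. Voronoi's congruence [IR, Proposition 15.2.3] gives
$$(2^j-1)B_j\equiv j\,2^{j-1}\sum_{p/2<a<p}a^{j-1}\pmod p .$$
Each term $a^{(p-1)/2}$ is $\pm1$ modulo $p$, and the number of terms is odd and less than $p$. So the sum is nonzero modulo $p$.

Now (7) gives $e_2(p)\le(3p+7)/2$. This is less than $\frac32p+\sqrt p+1$ for $p\ge7$. ∎

## 4. Character values

Identify $G=C_p^n$ with $\mathbf F_p^n$. Let $g_1,\dots,g_n$ be its standard generators, and let $\Sigma_G\in\mathbf Z[G]$ be the sum of all its elements. For $a\in\mathbf F_p^n$, write
$$f(a)=\sum_g f_g\,\zeta^{\langle a,g\rangle}.$$
Then $\Theta(f)=\prod_af(a)$, and $f(a)\equiv f(0)\pmod\varpi$ for every $a$. A *direction* is a line through $0$ in $\mathbf F_p^n$. The values of $f$ at the nonzero points of a direction are Galois conjugates.

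Call $f\in\mathbf Z[G]$ *pure* if, for every $a\ne0$,
$$f(a)\in\varpi^{\nu(a)}R^\times\quad\text{with }\nu(a)\ge1 .$$
Its *weight* $w(f)$ is the sum of $\nu$ over the $\theta_n$ directions. Units have norm $1$ and $\varpi$ has norm $p$. So a pure $f$ satisfies
$$p\mid f(0),\qquad \Theta(f)=f(0)\,p^{w(f)}. \tag{8}$$
Adding $\Sigma_G$ to $f$ increases $f(0)$ by $p^n$ and changes no other value.

We use three facts from [P].

- **(P1)** We have $3\le t\le p-4$ (Lemma 4.9).
- **(P2)** If $1\le m<p$, $N\ge1$ and $p^Nm\in S(C_p^2)$, then $N\ge p+t+2$ (Theorem A and the paragraph following it).
- **(P3)** There is $f\in\mathbf Z[C_p^2]$ with $f(0,0)=p^2$, with $f(1,b)\in\varpi R^\times$ for all $b\in\mathbf F_p$, and with $f(0,1)\in\varpi^tR^\times$ (the construction proving Proposition 4.8).

**Lemma 4.** *Every pure element of $\mathbf Z[C_p^2]$ has weight at least $p+t$.*

*Proof.* After adding a multiple of $\Sigma_G$, we may assume that $f(0)=pm$ with $1\le m\le p$. Then $\Theta(f)=mp^{w(f)+1}$. By (P2), we have $w(f)+1\ge p+t+2$ if $m<p$, and $w(f)+2\ge p+t+2$ if $m=p$. ∎

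The next lemma extends the product construction of [MP, Theorem 2.3], which is the case $m=1$.

**Lemma 5.** *Suppose that $f\in\mathbf Z[C_p^m]$ is pure of weight $w$ and that $f(0)=0$. Then, for $n\ge m$,*
$$e_n(p)\le(w+m)p^{n-m}+e_{n-m}(p),\qquad\text{where } e_0(p)=0 .$$

*Proof.* Let $f'\in\mathbf Z[C_p^{n-m}]$. The element $f+\Sigma_{C_p^m}f'$ of $\mathbf Z[C_p^m\times C_p^{n-m}]$ has value $f(a)$ at $(a,b)$ when $a\neq0$, and value $p^mf'(b)$ at $(0,b)$. Its determinant is therefore $p^{(w+m)p^{n-m}}\Theta(f')$. ∎

Taking $m=1$ and $f=1-g_1$ recovers the bound $e_n(p)\le2\theta_n$ of [MP]. In particular,
$$e_n(p)<p^n\qquad(n\ge0). \tag{9}$$

## 5. Proof of Theorem 3(a)

Let $\Theta(f)=p^Nm$ with $N$ and $m$ as in the statement. All values of $f$ are congruent modulo $\varpi$, so all are divisible by $\varpi$. If another prime ideal divided some $f(a)$ with $a\ne0$, its norm would divide $m$. Hence $f$ is pure, and (8) gives
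$$N=v_p(f(0))+w(f).$$

Define a linear form and a quadratic form over $\mathbf F_p$ by
$$L(a)=\sum_gf_g\langle a,g\rangle,\qquad M(a)=\sum_gf_g\langle a,g\rangle^2 .$$
Expanding the powers of $\zeta=1-\varpi$ and using $p\mid f(0)$, we get
$$f(a)\equiv-L(a)\varpi+\tfrac12\bigl(M(a)-L(a)\bigr)\varpi^2\pmod{\varpi^3}. \tag{10}$$

If $L=0$, then $\nu\ge2$ in every direction, so
$$N\ge2\theta_n+1=p^{n-1}+(p+1)\theta_{n-1}+2 .$$
By (P1), this exceeds the right side of (3). Assume from now on that $L\ne0$, and put $H=\ker L$.

**The weight.** By (10), we have $\nu(a)=1$ for $a\notin H$. Let $a\notin H$ and $0\ne b\in H$. The image of $f$ under $g\mapsto(\langle a,g\rangle,\langle b,g\rangle)$ is an element of $\mathbf Z[C_p^2]$ whose value at $(\alpha,\beta)$ is $f(\alpha a+\beta b)$. It is pure of weight $p+\nu(b)$. Lemma 4 therefore gives $\nu(b)\ge t$.

Let $\mu$ be the number of directions in $H$ with $\nu>t$. Then
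$$w(f)\ge p^{n-1}+t\,\theta_{n-1}+\mu .$$
It remains to prove that $v_p(f(0))\ge n-\mu$.

**The augmentation.** We use a higher-rank form of the parity argument in [P, Lemma 4.6].

Since $\nu\ge t\ge3$ on $H\setminus\{0\}$, formula (10) shows that $M$ vanishes on $H$. Thus $M=LL'$ for a linear form $L'$. Multiplying $f$ by a group element $g$ preserves $f(0)$, $\nu$ and $L$, and adds $2L(a)\langle a,g\rangle$ to $M(a)$. So we may assume that $M=0$.

Put $F=\sum_g f_g\,(g+g^{-1})\in\mathbf Z[G]$, so that $F(a)=f(a)+\overline{f(a)}$. We need two observations.

1. *If $\nu(a)$ is odd, then $F(a)=0$ or $v(F(a))=\nu(a)+1$.*

   Every unit of $R$ is a power of $\zeta$ times a real unit [W, Proposition 1.5]. So $f(a)=\zeta^q(\zeta-\zeta^{-1})^{\nu(a)}\epsilon$ with $\epsilon$ a real unit. Then $F(a)=(\zeta^q-\zeta^{-q})(\zeta-\zeta^{-1})^{\nu(a)}\epsilon$.

2. *If $F(a)=0$ for all $a$ outside a subspace $V$ of codimension $c$, then $p^c$ divides every $F(a)$.*

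   By Fourier inversion, the coefficients of $F$ are constant on the cosets of $V^\perp$. So $F$ is a multiple of $\Sigma_{V^\perp}$, whose values are $0$ and $p^c$.

Adding (10) at $a$ and at $-a$, and using $M=0$, gives $v(F(a))\ge3$ for all $a$. By the first observation, $F(a)=0$ for $a\notin H$.

The second observation now gives $v(F(b))\ge p-1>t+1$ for $b\in H$. As $t$ is odd, the first observation shows that $F(b)=0$ whenever $\nu(b)=t$.

Thus $F$ vanishes outside the span of the $\mu$ remaining directions. This span has codimension at least $n-\mu$. Applying the second observation to $F(0)=2f(0)$ gives $v_p(f(0))\ge n-\mu$, as required.

Finally, take $m=1$. The power of $p$ just below the stated threshold is not a determinant, which proves (3). ∎

## 6. Proof of Theorem 3(b) and (c)

We build elements of $\mathbf Z_p[C_p^3]$ and then approximate them by pure elements.

### 6.1. Local coordinates and approximation

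Let $\mathcal O=\mathbf Z_p[\zeta]$. Choose $\pi\in\mathcal O$ with $\pi^{p-1}=-p$ [W, Lemma 14.6]. Then $\mathcal O=\mathbf Z_p[\pi]$. The automorphism $\zeta\mapsto\zeta^a$ sends $\pi$ to $\omega(a)\pi$, where $\omega$ is the Teichmüller character. Put $\omega(0)=0$.

Write $\pi=(1-\zeta)q(\zeta)$ with $q\in\mathbf Z_p[X]$, and set $x_i=(1-g_i)q(g_i)\in\mathbf Z_p[G]$. These are the familiar Tate–Oort coordinates. Their values are
$$x_i(a)=\omega(a_i)\,\pi\qquad(a\in\mathbf F_p^n).$$

Let $\overline E$ be the closure of $R^\times$ in $\mathcal O^\times$. The units $(1-\zeta^a)/(1-\zeta)$ represent all nonzero residues modulo $\varpi$, so $\mathcal O^\times/\overline E$ is a pro-$p$ group. Hence $\eta^{p-1}\in\overline E$ implies $\eta\in\overline E$. Since $-p/\varpi^{p-1}\in R^\times$, we obtain
$$\pi/\varpi\in\overline E,\qquad \omega(a)\in\overline E\quad(a\ne0). \tag{11}$$

**Lemma 6.** *Let $F\in\mathbf Z_p[C_p^n]$ satisfy $F(0)=0$. Suppose that, for one nonzero $a$ in each direction,*
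$$F(a)\equiv\pi^{\nu(a)}\epsilon_a\pmod{p^{n-1}\varpi\mathcal O},\qquad \nu(a)\ge1,\quad\epsilon_a\in\overline E .$$
*Then there is a pure $f\in\mathbf Z[C_p^n]$ with $f(0)=0$ and weight $\sum_a\nu(a)$.*

*Proof.* By (11), we can choose $u_a\in R^\times$ with $\varpi^{\nu(a)}u_a\equiv F(a)\pmod{p^{n-1}\varpi}$. Define
$$f_g=p^{-n}\sum_a\operatorname{Tr}\bigl(\varpi^{\nu(a)}u_a\,\zeta^{-\langle a,g\rangle}\bigr)\in p^{-n}\mathbf Z ,$$
where $a$ runs over the chosen representatives. By Fourier inversion, $f(0)=0$ and $f(a)=\varpi^{\nu(a)}u_a$.

The coefficient $F_g$ is given by the same formula with $F(a)$ in place of $\varpi^{\nu(a)}u_a$. Since $\operatorname{Tr}(\varpi\mathcal O)\subseteq p\mathbf Z_p$, we have $f_g-F_g\in\mathbf Z_p$. Therefore $f_g\in p^{-n}\mathbf Z\cap\mathbf Z_p=\mathbf Z$. ∎

### 6.2. A construction for all primes

**Proposition 7.** *Let $d\ge1$, and suppose that some $u\in R^\times$ has $v(u-1)=j$, where $j=d+p-1-t$. Then there is a pure $f\in\mathbf Z[C_p^3]$ with $f(0)=0$ and*
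$$w(f)=p^2+tp+(p-1+d).$$

*Proof.* Subtract $\Sigma_{C_p^2}$ from the element in (P3). This gives $f_0\in\mathbf Z[\langle g_1,g_2\rangle]$ with
$$f_0(0,0)=0,\qquad f_0(1,b)\in\varpi R^\times,\qquad \alpha:=f_0(0,1)\in\varpi^tR^\times .$$
Write
$$\alpha=\pi^tA(\pi),\qquad u=1+\pi^jU(\pi),$$
where $A,U\in\mathbf Z_p[Y]$ have unit constant terms. Put $\gamma=(A(0)U(0))^{-1}$ and define
$$Q(Y,Z)=A(Y)\sum_{m=1}^{p-1}\frac{U(Y)^m\,Y^{(m-1)(p-1-t)}}{m!}\prod_{l=0}^{m-1}\bigl(\gamma Z^d-lY^d\bigr)\ \in\mathbf Z_p[Y,Z].$$
Since $p-1-t>0$, only the term $m=1$ survives at $Y=0$. Hence $Q(0,Z)=Z^d$.

For $c\in\mathbf F_p$, put $\beta_c=\gamma\,\omega(c)^d\in\mathbf Z_p$. The power $u^{\beta_c}$ is a limit of integer powers of $u$, so it lies in $\overline E$. Using the identity
$$(p-1)+(m-1)(p-1-t)+md=t+mj$$
and the binomial series, we find
$$\pi^{p-1}Q(\pi,\omega(c)\pi)=\alpha\sum_{m=1}^{p-1}\binom{\beta_c}{m}(u-1)^m\equiv\alpha\,(u^{\beta_c}-1)\pmod{\pi^{t+pj}}. \tag{12}$$
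By (P1) we have $j\ge4$, so (12) holds modulo $p^2\varpi$.

Now set
$$F=f_0-(1+g_1+\dots+g_1^{p-1})\,Q(x_2,x_3)\in\mathbf Z_p[C_p^3].$$
The factor $1+g_1+\dots+g_1^{p-1}$ has value $0$ when $a_1\ne0$, and value $p=-\pi^{p-1}$ when $a_1=0$. Therefore
$$\begin{aligned}
F(1,b,c)&=f_0(1,b)\in\varpi R^\times,\\
F(0,1,c)&\equiv\alpha\,u^{\beta_c}\pmod{p^2\varpi},\\
F(0,0,1)&=\pi^{p-1+d},\\
F(0,0,0)&=0 .
\end{aligned}$$
The first three lines account for $p^2$, $p$ and $1$ directions, with exponents $1$, $t$ and $p-1+d$ respectively. Lemma 6 and (11) give the required $f$. ∎

*Proof of Theorem 3(b).* Put $k=p-t$. By (P1), $k$ is even and $4\le k\le p-3$. We find a unit $u$ with $v(u-1)=j$ for some $j$ with $k\le j\le k^++2$.

- If $k^+\le p-3$, then $k^+/2\notin\mathcal I^u$, so we may take $j=k^+$.
- If $k^+=p-1$, choose a unit $u_0$ with $v(u_0-1)=2$. It exists because $p\nmid B_2$. Then $u=u_0^p$ has $v(u-1)=p+1=k^++2$.

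Put $d=j-k+1\ge1$. By (6),
$$d\le k^+-k+3<\sqrt{2p}+\tfrac32 ,$$
and $d=1$ if $p\nmid B_{p-t}$. Proposition 7, Lemma 5 and (9) give
$$\begin{aligned}
e_n(p)&\le\bigl(p^2+(t+1)p+d+2\bigr)p^{n-3}+e_{n-3}(p)\\
&<p^{n-1}+(t+1)p^{n-2}+(d+3)p^{n-3}.
\end{aligned}$$
This proves both assertions. ∎

### 6.3. Attaining the lower bound

**Lemma 8.** *If $1\le i\le(p-3)/2$ and $i\notin\mathcal I^u$, then $\exp(\mathbf Z_p\pi^{2i})\subseteq\overline E$.*

*Proof.* The logarithm is a Galois-equivariant isomorphism
$$1+\pi^2\mathcal O\longrightarrow\pi^2\mathcal O=\bigoplus_{l=2}^{p}\mathbf Z_p\pi^l .$$
The image of $\overline E\cap(1+\pi^2\mathcal O)$ is a Galois-stable $\mathbf Z_p$-submodule. The Galois group has order prime to $p$ and acts on the summands by the distinct characters $\omega^l$. So this submodule contains the components of each of its elements.

Choose $u\in R^\times$ with $v(u-1)=2i$. Then $v(\log u)=2i$, so the component of $\log u$ in $\mathbf Z_p\pi^{2i}$ generates that summand. ∎

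*Proof of Theorem 3(c).* The hypothesis implies $r\ge2$. We first show that
$$1+\xi\pi^{2r}\in\overline E\cdot(1+p^2\mathcal O)\qquad\text{for every }\xi\in\mathbf Z_p. \tag{13}$$
Consider the terms $\pm\xi^m\pi^{2rm}/m$ of $\log(1+\xi\pi^{2r})$.

- Suppose that $rm<p-1$. Then $p\nmid m$. By hypothesis, $rm$ equals $i$ or $i+(p-1)/2$ for some $1\le i\le(p-3)/2$ outside $\mathcal I^u$. So the term lies in $\mathbf Z_p\pi^{2i}$, and its exponential lies in $\overline E$ by Lemma 8.
- Suppose that $rm\ge p-1$ and $p\nmid m$. Then the term has valuation at least $2(p-1)$.
- Suppose that $p\mid m$. Then $v(m)\le m$, so the term has valuation at least $(2r-1)m\ge3p$.

The terms of the last two kinds sum to an element of $p^2\mathcal O$. Exponentiating proves (13).

Choose a binary form $Q_1$ of degree $t$ over $\mathbf Z_p$ that is irreducible modulo $p$. It takes unit values at the $p+1$ points $(1,\omega(c))$, $c\in\mathbf F_p$, and $(0,1)$.

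These points are distinct in $\mathbf P^1(\mathbf F_p)$. By Lagrange interpolation, a form over $\mathbf Z_p$ of any degree at least $p$ can take arbitrary values in $\mathbf Z_p$ at them. Hence there is a form $Q_2$ of degree $t+p-1$ such that $Q_1-pQ_2$ takes a $(p-1)$st root of unity as its value at each of these points.

Put $F=x_1+Q_1(x_2,x_3)+Q_2(x_2,x_3)$. Then $F(0)=0$ and
$$F(a,b,c)=\omega(a)\pi+\pi^t\,(Q_1-pQ_2)(\omega(b),\omega(c)).$$
At the $p+1$ points $(0,1,c)$ and $(0,0,1)$, this value lies in $\pi^t\overline E$ by (11). At the $p^2$ points $(1,b,c)$, it has the form $\pi(1+\xi\pi^{2r})$ with $\xi\in\mathbf Z_p$. By (13), such a value is congruent modulo $p^2\varpi$ to an element of $\pi\overline E$.

Lemma 6 now gives a pure $f$ with $f(0)=0$ and weight $p^2+t(p+1)$. By Lemma 5,
$$e_3(p)\le p^2+t(p+1)+3 .$$
Part (a) gives the reverse inequality. ∎
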